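\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\rB}{\rho_{\mathrm{B}}}
\newcommand{\scon}{\sigma_{\mathrm{con}}}
\newcommand{\sint}{\sigma_{\mathrm{int}}}
\newcommand{\sgeo}{\sigma_{\mathrm{geo}}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\osc}{osc}

\title[Optimal rates under drift and minorization]{Optimal convergence rates for reversible Markov chains under drift and minorization}
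\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a reversible Markov chain with nonnegative eigenvalues that satisfies a drift condition with parameters $\lambda,K$ and an $m$-step minorization condition with constant $\e$. Baxendale and Jerison bounded its convergence rate in terms of these data. We determine the best possible $L^2$ rate for all values of the data, and show that three-state chains are extremal. In particular, the relaxation time is at most $\e^{-1}(m+\lambda/(1-\lambda))$ however large $K$ is, whereas the earlier bounds diverge as $K\to\infty$.

For convergence from an arbitrary starting point we obtain a second rate. It is optimal when $m=1$, which closes a gap left by Qin and Hobert. Outside one boundary case, our bound has no polynomial factor in time. We also sharpen Jerison's inequality for strong random times and, when $m=1$, find the optimal Poincar\'e constant with no assumption on the sign of the eigenvalues.
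\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $(X_t)$ be a Markov chain on a general state space $\X$, with transition kernel $P$ and stationary distribution $\pi$. The method of drift and minorization turns four numbers $(\lambda,K,\e,m)$ attached to the chain into a bound on its distance from stationarity. For reversible chains with nonnegative eigenvalues, Jerison \cite[Theorem 1.8]{J19}, extending work of Baxendale \cite{B05}, proved that
\begin{equation}\label{eq:old}
\|P^t(x,\cdot)-\pi\|_\TV\le c\,(1+t)\,V(x)\,\rB^{\,t}.
\end{equation}
Here $V$ is the drift function, and $c<\infty$ and $\rB<1$ are explicit functions of the four numbers. Our subject is the best rate that these numbers can guarantee.

The answer depends on how the chain is started. Our main result, Theorem \ref{thm:main}, identifies the optimal rate $\rho_2$ in $L^2(\pi)$. It can be far better than $\rB$. As $K\to\infty$, the quantity $1/(1-\rB)$ grows like $\log K$ (if $\e<1$), while
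\begin{equation}\label{eq:headline}
\frac{1}{1-\rho_2}\le\frac1\e\Big(m+\frac{\lambda}{1-\lambda}\Big)\qquad\text{for every }K.
\end{equation}
Theorem \ref{thm:pointwise} treats arbitrary starting points. It replaces $\rB$ in \eqref{eq:old} by a rate $\rho_1\le\rB$, optimal for $m=1$, and uses the inequality $\rho_2<\rho_1$ to remove the factor $1+t$.

Throughout, $P$ is reversible with respect to $\pi$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$, and $\HH$ for the subspace of functions with mean zero. Let $\beta(P)$ be the largest point of the spectrum of $P$ on $\HH$, with $\beta(P)=0$ if $\HH=\{0\}$. We say that $P$ has \emph{nonnegative eigenvalues} if its spectrum lies in $[0,1]$. For probability measures, $\|\mu-\pi\|_\TV=\sup_S|\mu(S)-\pi(S)|$ and $\|\mu-\pi\|_{L^2(\pi)}=\|d\mu/d\pi-1\|$. The first is at most half the second.

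\subsection{Convergence from strong random times}

A randomized stopping time $T$ is a \emph{strong random time with measure $\nu$} if, under every initial law, $X_n$ has conditional law $\nu$ given $\{T=n\}$. Our first theorem has the hypotheses of \cite[Theorem 1.2]{J19}.

\begin{thm}\label{thm:strong}
Let $P$ have nonnegative eigenvalues. Let $T$ be a strong random time with measure $\nu$ that is almost surely finite under every initial law, with $\Prob_\nu(T\ge1)=1$ and $\E_\nu[T]<\infty$. Put $q_n=\Prob_\nu(T>n)$. Then for all $t\ge0$,
\begin{equation}\label{eq:strong-a}
\|\nu P^t-\pi\|_{L^2(\pi)}^2\le\frac{\sum_{n>2t}q_n}{\sum_{n\le 2t}q_n}.
\end{equation}
If $q_n=O(\rho^n)$ for some $0<\rho<1$, then
\begin{equation}\label{eq:strong-b}
\|\nu P^t-\pi\|_{L^2(\pi)}^2\le\frac{\rho}{1-\rho}\min\Big\{\frac{\rho^{2t}}{2t+1},\ \beta(P)^{2t}\Big\}.
\end{equation}
\end{thm}

The bound in \cite{J19} is the numerator of \eqref{eq:strong-a}. The denominator increases from $1$ to $\E_\nu[T]$. Note that \eqref{eq:strong-b} does not involve the constant implicit in $O(\rho^n)$.

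\begin{thm}\label{thm:TV-strong}
In the setting of Theorem \ref{thm:strong}, suppose that $q_n=O(\rho^n)$ and that $\Prob_x(T>n)\le A\rho^n$ for all $n\ge0$, where $A\ge1$ and $0<\rho<1$. Then
\[
\|P^t(x,\cdot)-\pi\|_\TV\le A\rho^t\Big(1+\frac12\sqrt{\frac{\rho}{1-\rho}}+\frac12\sqrt{(1-\rho)L_t}\Big),
\]
where $L_t=\min\{t/\rho,\ 1/(\rho-\beta(P))_+\}$ and $1/0=\infty$.
\end{thm}

So the linear factor of \cite[Theorem 1.3]{J19} can always be replaced by $O(\sqrt t)$, and by a constant when $\beta(P)<\rho$.

\subsection{Drift and minorization}

Fix $0<\lambda<1<K$, $0<\e\le1$ and an integer $m\ge1$.

\begin{defn}\label{def:data}
The kernel $P$ has \textbf{data} $(\lambda,K,\e,m)$ if there are a set $C\subset\X$, a function $V:\X\to[1,\infty)$ and a probability measure $\nu$ such that
\[
PV\le\lambda V\text{ off }C,\qquad PV\le K\text{ on }C,\qquad P^m(x,\cdot)\ge\e\nu(\cdot)\text{ for }x\in C.
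\]
\end{defn}

Let $\tau_C=\min\{t\ge0:X_t\in C\}$ and $B=1+(K-1)(1+\lambda+\dots+\lambda^{m-1})$. We will use three consequences of the drift condition \cite[Lemmas 3.1, 3.2, 4.2]{J19}:
\begin{equation}\label{eq:facts}
\E_x[\lambda^{-\tau_C}]\le V(x),\qquad P^mV\le B\text{ on }C,\qquad \pi(V)\le\frac{K-\lambda}{1-\lambda}.
\end{equation}

The optimal rate comes from a family of $2\times2$ matrices.

\begin{defn}\label{def:Q}
For $\kappa,p\in[0,1]$ and $s\in[0,\lambda]$, call
\[
Q=\begin{pmatrix}1-\kappa-p&p\\1-s&s\end{pmatrix}
\]
\textbf{admissible} if
\[
p\le(1-\kappa)s,\qquad(1-\lambda)p\le(K-1)(\lambda-s),\qquad (Q^m)_{11}+(Q^m)_{12}\le1-\e.
\]
Let $\rho_2=\rho_2(\lambda,K,\e,m)$ be the largest spectral radius of an admissible matrix.
\end{defn}

The maximum exists by compactness, and $(\kappa,p,s)=(1,0,\lambda)$ shows that $\rho_2\ge\lambda$. One should view $Q$ as the transition matrix on the states $1,2$ of a chain on $\{0,1,2\}$ that jumps from $1$ to an absorbing state $0$ with probability $\kappa$. If $s<\lambda$, take
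\begin{equation}\label{eq:three}
C=\{0,1\},\qquad V(0)=V(1)=1,\qquad V(2)=\frac{1-s}{\lambda-s},\qquad\nu=\delta_0.
\end{equation}
Then $PV(2)=\lambda V(2)$, and the three conditions say that $\det Q\ge0$, that $PV(1)\le K$, and that $P^m(1,0)\ge\e$.

\begin{thm}\label{thm:main}
If $P$ is reversible with nonnegative eigenvalues and has data $(\lambda,K,\e,m)$, then $\beta(P)\le\rho_2$. Hence, for every probability measure $\mu\ll\pi$,
\[
\|\mu P^t-\pi\|_{L^2(\pi)}\le\rho_2^{\,t}\,\|\mu-\pi\|_{L^2(\pi)}.
\]
For every choice of the data, $\rho_2$ is the supremum of $\beta(P)$ over all such $P$. The supremum is unchanged if only irreducible chains with two or three states are allowed.
\end{thm}

To compare rates, we put them in a common form. For $\e<1$, let $J=(B-\e)/(1-\e)>1$. Given a random variable $\sigma\ge0$ with $\E[\lambda^{-\sigma}]=J$, define
\[
R(\sigma)=\min\big\{z\in[\lambda,1]:z^m\ge(1-\e)\E[z^{-\sigma}]\big\}.
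\]
Then $R(\sigma)<1$, and $R(\sigma)>\lambda$ exactly when $B-\e>\lambda^m$. We use three choices of $\sigma$, each determined by the condition $\E[\lambda^{-\sigma}]=J$:
\begin{itemize}
\item $\scon$ is the constant $\log J/\log(1/\lambda)$;
\item $\sint$ takes values in $\{\lfloor\scon\rfloor,\lfloor\scon\rfloor+1\}$;
\item $\sgeo$ has $\Prob(\sgeo=n)=(1-s_0)s_0^n$ for $n\ge0$, where $s_0=\lambda\frac{J-1}{J-\lambda}$.
\end{itemize}
When $\e=1$, we set all three values of $R$ equal to $\lambda$. The rate in \eqref{eq:old} is $\rB=R(\scon)$.

\begin{thm}\label{thm:formulas}
We have $\rho_2\le R(\sgeo)$, with equality when $m=1$. Explicitly,
\begin{equation}\label{eq:m1}
\rho_2(\lambda,K,\e,1)=\max\Big\{\lambda,\ 1-\e(1-\lambda)\frac{K-\e}{K-\e-\lambda(1-\e)}\Big\}.
\end{equation}
For every $m$, as $K\to\infty$ the rate $\rho_2$ increases to the root $z\in[\lambda,1)$ of
\begin{equation}\label{eq:Kfree}
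z^{m-1}(z-\lambda)=(1-\e)(1-\lambda).
\end{equation}
In particular, \eqref{eq:headline} holds.
\end{thm}

For arbitrary starting points, put $\rho_1=R(\sint)$ and $r=\log\rho_1/\log\lambda$. We will see in Section \ref{sec:tail} that
\begin{equation}\label{eq:order}
\rho_2\le R(\sgeo)<\rho_1\le\rB\qquad\text{whenever }\rho_1>\lambda,
\end{equation}
and that the last inequality is then strict unless $\scon$ is an integer.

\begin{thm}\label{thm:pointwise}
Under the hypotheses of Theorem \ref{thm:main},
\[
\|P^t(x,\cdot)-\pi\|_\TV\le F\,V(x)^r\rho_1^{\,t+1-m}\qquad\text{for all }x\in\X,\ t\ge0,
\]
where, writing $F_0=1+\frac12\sqrt{\rho_1/(1-\rho_1)}$, we may take
\[
F=\begin{cases}
F_0+\frac12\sqrt{(1-\rho_1)/(\rho_1-\rho_2)}&\text{if $\e<1$ and }B-\e>\lambda^m,\\
F_0+\frac12\sqrt{(1-\lambda)t/\lambda}&\text{if $\e<1$ and }B-\e=\lambda^m,\\
F_0\lambda^{-1}\big(1-(B-\e)\lambda^{-m}\big)^{-1}&\text{if $\e<1$ and }B-\e<\lambda^m,\\
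F_0\lambda^{-1}&\text{if }\e=1.
\end{cases}
\]
When $m=1$, no rate below $\rho_1$ is valid for all such chains and all $x$, whatever prefactor depending on the chain and on $x$ is allowed. The same is true for every $m$ if the condition $PV\le K$ on $C$ is relaxed to: $PV$ is bounded on $C$ and $P^mV\le B$ on $C$.
\end{thm}

When $\rho_1>\lambda$, the conversion in \cite[Lemma 4.3]{J19} turns this into a $V$-norm bound with rate $\rho_1$, again with no factor of $t$.

Two points are left open. For $m>1$ we have not found the best pointwise rate as a function of $K$ itself; like $\rB$, our $\rho_1$ depends on $K$ only through $B$. We also do not know whether the factor $\sqrt t$ is needed when $B-\e=\lambda^m$.

\subsection{Related work}

For $m=1$, the number $\rB$ first appeared as a decay rate for regeneration times in work of Roberts and Tweedie \cite{RT99}. Baxendale \cite{B05} proved that it bounds the convergence rate of reversible chains with nonnegative eigenvalues. Jerison \cite{J19} extended this to all $m$ by means of strong random times. Sections \ref{sec:strong} and \ref{sec:tail} build directly on his arguments.

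Qin and Hobert \cite[Section 2.1]{QH21} asked for the optimal pointwise rate when $m=1$. They showed that it lies between $\rB$ and the number obtained by rounding $\scon$ down to an integer, and concluded that $\rB$ is nearly optimal. Theorem \ref{thm:pointwise} gives the exact value, using a randomized version of their example. The stationary law in that example is a point mass, so reversibility says nothing about the states responsible for slow convergence. This is why the $L^2$ rate can be so much smaller.

Another approach derives a Poincar\'e inequality from the drift function, following \cite{BBCG08} in continuous time. For reversible chains with $m=1$, Taghvaei and Mehta \cite{TM22} obtain a bound which, for our data, reads
\begin{equation}\label{eq:TM}
1-\beta(P)\ge\frac{1-\lambda}{1+2(K-\lambda)/\e}.
\end{equation}
See also \cite[Section 4.3]{ALPW22}. Lemma \ref{lem:drift} refines the ground state inequality used in those papers by splitting off a harmonic extension. Harmonic extensions are a standard tool in the study of trace processes; see for instance \cite{BL13}.

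Herv\'e and Ledoux \cite{HL24} characterize the second eigenvalue of a given chain through its residual kernel. Brown and Khare \cite{BK26} find minimax rates under the different hypothesis that $PV$ is bounded on all of $\X$.

\subsection{Chains with negative eigenvalues}

If the spectrum may be negative, the data cannot exclude an eigenvalue at $-1$. They still control $\beta(P)$, and hence the Poincar\'e constant. For $m=1$ we can give the optimal replacement for \eqref{eq:TM}. Let $\sigma_+=\sint$ if $J<1/\lambda$. If $J\ge1/\lambda$, let $\sigma_+$ be geometric on $\{1,2,\dots\}$ with $\E[\lambda^{-\sigma_+}]=J$.

\begin{thm}\label{thm:negative}
Let $\e<1$. The supremum of $\beta(P)$ over all reversible $P$ with data $(\lambda,K,\e,1)$ is $R(\sigma_+)$. In particular, every such $P$ satisfies
\[
1-\beta(P)\ge\frac{\e(1-\lambda)}{2-\lambda}.
\]
\end{thm}

\subsection{Outline}

Theorems \ref{thm:strong} and \ref{thm:TV-strong} are proved in Section \ref{sec:strong}. Section \ref{sec:spectral} is the core of the paper and contains the proofs of Theorems \ref{thm:main} and \ref{thm:formulas}. Sections \ref{sec:tail} and \ref{sec:negative} prove Theorems \ref{thm:pointwise} and \ref{thm:negative}. In Section \ref{sec:example} we revisit the numerical example of \cite{J19}.

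\section{Proofs for strong random times}\label{sec:strong}

Let $\mu_n=\Prob_\nu(X_n\in\cdot\,,T>n)$. By \cite[Lemma 2.1]{J19}, the hypotheses of Theorem \ref{thm:strong} imply $\sum_{n\ge0}\mu_n=\E_\nu[T]\,\pi$. Since $\mu_0=\nu$, the density $h=d\nu/d\pi$ exists and is bounded. By reversibility, $\nu P^t$ has density $P^th$. Let $\psi$ be the spectral measure of $h-1$, and put $d_n=\int y^n\,\psi(dy)$. Then
\[
\E_\nu[h(X_n)]=1+d_n,\qquad\|\nu P^t-\pi\|^2_{L^2(\pi)}=d_{2t}.
\]

\begin{proof}[Proof of Theorem \ref{thm:strong}]
As in \cite[Lemma 2.2]{J19}, conditioning on $T$ gives
\[
1+d_n=\mu_n(h)+\sum_{j=1}^n\Prob_\nu(T=j)(1+d_{n-j}).
\]
Summing over $0\le n\le N$, we get
\[
\sum_{j=0}^N(1+d_j)q_{N-j}=\sum_{n=0}^N\mu_n(h)\le\E_\nu[T]=\sum_{n\ge0}q_n.
\]
Therefore
\begin{equation}\label{eq:conv}
\sum_{j=0}^Nd_jq_{N-j}\le\sum_{n>N}q_n.
\end{equation}
The sequence $d_j$ is nonincreasing, so $N=2t$ gives \eqref{eq:strong-a}.

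Suppose that $q_n=O(\rho^n)$ and let $1<z<1/\rho$. Multiply \eqref{eq:conv} by $z^N$ and sum over $N$:
\[
\Big(\sum_jd_jz^j\Big)\Big(\sum_nq_nz^n\Big)\le\sum_nq_n\frac{z^n-1}{z-1}\le\frac1{z-1}\sum_nq_nz^n.
\]
Cancel the finite factor $\sum_n q_nz^n$ and let $z\uparrow1/\rho$. This gives $\sum_jd_j\rho^{-j}\le\rho/(1-\rho)$. Hence $\psi$ is carried by $[0,\rho)$, and
\begin{equation}\label{eq:psi}
\int\frac{\psi(dy)}{\rho-y}\le\frac1{1-\rho},\qquad d_0\le\frac{\rho}{1-\rho}.
\end{equation}
Now \eqref{eq:strong-b} follows from $d_{2t}\le\beta(P)^{2t}d_0$ and from the inequality $(n+1)y^n(\rho-y)\le\rho^{n+1}$ for $0\le y\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV-strong}]
Let $g(y)=\sum_{n\le t}\Prob_x(T=n)y^{t-n}$. The signed measure $\sum_{n\le t}\Prob_x(T=n)(\nu P^{t-n}-\pi)$ has density $g(P)(h-1)$. Conditioning on $T$ therefore gives
\begin{equation}\label{eq:split}
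\|P^t(x,\cdot)-\pi\|_\TV\le\Prob_x(T>t)+\tfrac12\|g\|_{L^2(\psi)}.
\end{equation}
For $0\le y<\rho$, let $\Delta(y)=(\rho^t-y^t)/(\rho-y)$. Since $A\ge1$,
\begin{align*}
g(y)\le\E_x[y^{(t-T)_+}]&=y^t+(1-y)\sum_{n<t}\Prob_x(T>n)y^{t-1-n}\\
&\le A\big[y^t+(1-y)\Delta(y)\big]=A\big[\rho^t+(1-\rho)\Delta(y)\big].
\end{align*}
For $\psi$-almost every $y$ we have both $\Delta(y)\le\rho^t/(\rho-y)$ and $\Delta(y)\le\rho^tL_t$. By \eqref{eq:psi}, $\int\Delta^2\,d\psi\le\rho^{2t}L_t/(1-\rho)$. Thus
\[
\|g\|_{L^2(\psi)}\le A\rho^t\Big(\sqrt{\rho/(1-\rho)}+\sqrt{(1-\rho)L_t}\Big),
\]
and \eqref{eq:split} completes the proof.
\end{proof}

\section{Spectral bound}\label{sec:spectral}

Let $P$ be reversible with data $(\lambda,K,\e,m)$. We first express the drift and minorization conditions as inequalities between quadratic forms. We then show that these inequalities force $\beta(P)$ to be an eigenvalue of a nearly admissible matrix.

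Write $D=\X\setminus C$, $\EE(f,g)=\langle f,(I-P)g\rangle$ and $\EE(f)=\EE(f,f)$. By \eqref{eq:facts}, $\tau_C$ is almost surely finite, so $\pi(C)>0$. For bounded $g$, let $\tilde g(x)=\E_x[g(X_{\tau_C})]$. Then $\tilde g=g$ on $C$ and $P\tilde g=\tilde g$ on $D$. Let $\U$ consist of the functions in $\HH$ that vanish on $D$. The orthogonal projection of $\HH$ onto $\U$ is
\[
\Pi f=\1_C\,(f-\pi(f\mid C)),\qquad\text{where }\pi(f\mid C)=\pi(f\1_C)/\pi(C).
\]
We write $\osc f=\sup f-\inf f$, and we use the following consequence of the spectral theorem.
\begin{itemize}
\item[$(*)$] If $L$ is bounded and self-adjoint, and $\|L^ng\|=O(c^n)$ for each $g$ in a dense set, then $\|L\|\le c$.
\end{itemize}

The first lemma does not require nonnegative eigenvalues.

\begin{lemma}\label{lem:drift}
If $e\in L^2(\pi)$ vanishes on $C$, then $\langle e,Pe\rangle\le\lambda\|e\|^2$. For every bounded $g$,
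\begin{equation}\label{eq:drift}
(1-\lambda)\int_Dg^2\,d\pi\le\EE(g-\tilde g)+(K-1)\int_Cg^2\,d\pi.
\end{equation}
\end{lemma}

\begin{proof}
Let $W=(V-1)\1_D$. Since $PW\le PV-1$, we have
\[
W-PW\ge(1-\lambda)(1+W)\ \text{ on }D,\qquad PW\le K-1\ \text{ on }C.
\]
In particular $W>0$ on $D$. Suppose $e$ vanishes on $C$. Integrate
\[
2e(x)e(y)\le e(x)^2\frac{W(y)}{W(x)}+e(y)^2\frac{W(x)}{W(y)}
\]
over $D\times D$ against the symmetric measure $\pi(dx)P(x,dy)$. This gives $\langle e,Pe\rangle\le\int_De^2\,(PW/W)\,d\pi$, so
\begin{equation}\label{eq:ground}
\EE(e)\ge(1-\lambda)\int_De^2\Big(1+\frac1W\Big)d\pi.
\end{equation}
The first assertion follows.

Next let $\chi(x)=\E_x[g(X_{\tau_C})^2]\ge\tilde g(x)^2$. As $\chi$ is bounded and $W\in L^1(\pi)$, reversibility gives $\int\chi(W-PW)\,d\pi=\int W(\chi-P\chi)\,d\pi=0$. Hence
\begin{equation}\label{eq:harm}
(1-\lambda)\int_D\tilde g^2(1+W)\,d\pi\le\int_D\chi(W-PW)\,d\pi=\int_Cg^2\,PW\,d\pi\le(K-1)\int_Cg^2\,d\pi.
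\end{equation}
With $e=g-\tilde g$, we have $g^2\le e^2(1+1/W)+\tilde g^2(1+W)$ on $D$. Adding \eqref{eq:ground} and \eqref{eq:harm} proves \eqref{eq:drift}.
\end{proof}

For the rest of this section, assume that $P$ has nonnegative eigenvalues. For bounded $f\in\HH$, \eqref{eq:old} and \eqref{eq:facts} give $\|P^tf\|^2=\langle f,P^{2t}f\rangle=O(t\rB^{2t})$. So $\beta(P)<1$ by $(*)$, and $G=(I-P)^{-1}$ is a bounded positive operator on $\HH$.

\begin{lemma}\label{lem:forms}
Let $f\in\HH$ and $u=\Pi f$. For every real $a$,
\begin{align}
\langle f,(P-\lambda)f\rangle&\le(K-\lambda-2a)\|u\|^2+a^2\langle u,Gu\rangle,\label{eq:formK}\\
\langle u,P^mGu\rangle&\le(1-\e)\langle u,Gu\rangle.\label{eq:formE}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:formK} we may assume that $f$ is bounded. Let $g=f-\pi(f\mid C)$, so that $g\1_C=u$. Since $\EE(g-\tilde g,\tilde g)=0$, we have $\EE(g)=\EE(g-\tilde g)+\EE(\tilde g)$. By \eqref{eq:drift},
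\[
\langle f,(P-\lambda)f\rangle\le(1-\lambda)\|g\|^2-\EE(g)\le(K-\lambda)\|u\|^2-\EE(\tilde g).
\]
Also $0\le\EE(\tilde g-aGu)=\EE(\tilde g)-2a\|u\|^2+a^2\langle u,Gu\rangle$. Together these give \eqref{eq:formK}.

For \eqref{eq:formE}, identify $\HH$ with $L^2(\pi)$ modulo constants. Then $\EE$ is an equivalent inner product on $\HH$, for which $P$ is self-adjoint. Let $H$ be the $\EE$-orthogonal projection onto the closed subspace $G\U$. If $g$ is bounded, then $(I-P)\tilde g\in\U$, and $\EE(g-\tilde g,Gv)=\langle g-\tilde g,v\rangle=0$ for every $v\in\U$. Thus $Hg=\tilde g$.

The operator $L=HP^mH$ is self-adjoint for $\EE$. For bounded $g$, the minorization condition gives
\[
\osc(Lg)\le\sup_{x,x'\in C}\big(P^m\tilde g(x)-P^m\tilde g(x')\big)\le(1-\e)\osc g.
\]
By $(*)$, $L$ has norm at most $1-\e$ with respect to $\EE$. Hence $\EE(Gu,P^mGu)\le(1-\e)\EE(Gu)$, which is \eqref{eq:formE}.
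\end{proof}

The next lemma converts an operator inequality into a scalar one. Its conclusion involves no point of $[\lambda,\beta)$, which is what lets us ignore the intermediate spectrum.

\begin{lemma}\label{lem:scalar}
Let $A$ be a self-adjoint operator whose spectrum lies in $[0,\beta]$ and contains $\beta$, where $\beta>\lambda$. Let $\Pi$ be an orthogonal projection and $h$ a continuous function on $[0,\beta]$ with $A-\lambda\le\Pi h(A)\Pi$. Then there is no $b\ge0$ such that
\[
\Phi(y):=h(y)-2b+\frac{b^2}{y-\lambda}<0\qquad\text{for all }y\in[0,\lambda)\cup\{\beta\}.
\]
\end{lemma}

\begin{proof}
Suppose such a $b$ exists. Increasing it slightly, we may assume $b>0$. Choose $N>0$ with $bN\ge\max h$. Let $\omega(y)=\min\{N,b/(\lambda-y)\}$ for $y<\lambda$, and $\omega(y)=N$ for $y\ge\lambda$. Then
\begin{equation}\label{eq:omega}
(y-\lambda)\omega(y)^2+2b\,\omega(y)+2b-h(y)\ge0\qquad\text{on }[0,\beta].
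\end{equation}
Indeed, the left side equals $-\Phi(y)$ where $\omega(y)=b/(\lambda-y)$, and it is at least $bN-h(y)$ elsewhere.

Since $\beta>\lambda$ and $\Phi(\beta)<0$, the matrix
\[
\begin{pmatrix}y-\lambda&-b\\-b&2b-h(y)\end{pmatrix}
\]
is uniformly positive definite on some interval $(\beta-\eta,\beta]$. Let $E$ be the spectral projection of $A$ for this interval, and pick $\phi=E\phi\ne0$. As $\omega\ge0$, the operator $I+\Pi\omega(A)\Pi$ is invertible on the range of $\Pi$. So there is $u$ in this range with $u+\Pi\omega(A)u=\Pi\phi$. The vector $f=\phi-\omega(A)u$ then satisfies $\Pi f=u$.

Consider the quadratic form
\[
q(f,u)=\langle f,(A-\lambda)f\rangle-2b\langle f,u\rangle+\langle u,(2b-h(A))u\rangle.
\]
Because $\langle f,u\rangle=\|u\|^2$, the hypothesis gives $q(f,u)\le0$. On the other hand, with $E'=I-E$,
\[
q(f,u)=q(Ef,Eu)+q(E'f,E'u).
\]
The first term is strictly positive, since $Ef+\omega(A)Eu=\phi\ne0$ forces $(Ef,Eu)\ne(0,0)$. The second is nonnegative by \eqref{eq:omega}, since $E'f=-\omega(A)E'u$. This is a contradiction.
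\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\beta=\beta(P)$. For the upper bound we may assume $\beta>\lambda$. Fix $K'>K$ and $0<\e'<\e$. We will show that $\beta$ is an eigenvalue of a matrix admissible for $(\lambda,K',\e',m)$. Letting $K'\downarrow K$ and $\e'\uparrow\e$ then gives $\beta\le\rho_2$ by compactness.

\emph{Step 1: a measure on $Y=[0,\lambda)\cup\{\beta\}$.} Put $k=K'-\lambda$ and
\[
\xi(y)=\Big(\frac1{1-y},\ \frac1{y-\lambda},\ \frac{1-\e'-y^m}{1-y}\Big),\qquad
\mathcal A=\Big\{\xi\in(0,\infty)^3:\frac1{\xi_1}+\frac1{\xi_2}<k\Big\}.
\]
We claim that the convex hull of $\xi(Y)$ meets the open convex set $\mathcal A$. If not, there is a nonzero linear functional $\ell$ with $\sup_Y\ell(\xi(y))\le\inf_{\mathcal A}\ell$. Since $\mathcal A$ is closed under increasing coordinates, we can write $\ell(\xi)=a^2\xi_1+b^2\xi_2+\alpha\xi_3$ with $a,b,\alpha\ge0$. By Cauchy--Schwarz, $\inf_{\mathcal A}\ell=(a+b)^2/k$. We cannot have $a=b=0$, because $\xi_3(0)>0$. Rescale $\ell$ so that $a+b=k$. Then $\ell(\xi(y))\le k$ on $Y$.

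By Lemma \ref{lem:forms}, we have $P-\lambda\le\Pi h(P)\Pi$ on $\HH$, where
\[
h(y)=K-\lambda-2a+\frac{a^2+\alpha(1-\e'-y^m)}{1-y}.
\]
But for $y\in Y$,
\[
h(y)-2b+\frac{b^2}{y-\lambda}=K-\lambda-2k+\ell(\xi(y))\le K-K'<0.
\]
This contradicts Lemma \ref{lem:scalar} and proves the claim. So some finitely supported probability measure $\mu$ on $Y$ has $\bar\xi:=\int\xi\,d\mu\in\mathcal A$.

\emph{Step 2: reduction to two atoms.} Let $w=\mu(\{\beta\})$. Since $\bar\xi_2>0$, we have $w>0$. If $w=1$, then $\beta^m<1-\e'$, and $(\kappa,p,s)=(1-\beta,0,0)$ gives the required matrix. Suppose $w<1$. On $[0,\lambda)$, in terms of $v=1/(1-y)$,
\[
\xi_1=v,\qquad\xi_2=-\frac{v}{1-(1-\lambda)v},\qquad\xi_3=(1-\e')v-v(1-1/v)^m.
\]
Both $\xi_2$ and $\xi_3$ are concave in $v$. Replace the part of $\mu$ on $[0,\lambda)$ by a single atom with the same mass and the same integral of $v$. This leaves $\bar\xi_1$ unchanged and does not decrease $\bar\xi_2$ or $\bar\xi_3$. We may thus assume that $\mu=w\delta_\beta+(1-w)\delta_\gamma$ with $0\le\gamma<\lambda$.

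\emph{Step 3: the matrix.} Define
\[
s=w\gamma+(1-w)\beta,\qquad p=\frac{w(1-w)(\beta-\gamma)^2}{1-s},\qquad
Q=\begin{pmatrix}w\beta+(1-w)\gamma&p\\1-s&s\end{pmatrix}.
\]
Computing the trace and determinant shows that $Q$ has eigenvalues $\beta$ and $\gamma$. Since $Q_{11}=\int y\,d\mu$, it follows that $\varphi(Q)_{11}=\int\varphi\,d\mu$ for every function $\varphi$. In particular,
\[
\Big(\int\frac{\mu(dy)}{z-y}\Big)^{-1}=z-Q_{11}-\frac{p(1-s)}{z-s}.
\]
Taking $z=1$ gives $\kappa:=1-Q_{11}-p=1/\bar\xi_1>0$. Since $\bar\xi_2=(\lambda-s)/[(\beta-\lambda)(\lambda-\gamma)]$ is positive, we have $s<\lambda$. Taking $z=\lambda$ as well,
\[
K'-\lambda>\frac1{\bar\xi_1}+\frac1{\bar\xi_2}=1-\lambda+\frac{(1-\lambda)p}{\lambda-s}.
\]
This is the second condition of Definition \ref{def:Q}. The first holds because $(1-\kappa)s-p=\det Q=\beta\gamma\ge0$. Finally, $(I-Q)(1,1)^{\mathsf T}=(\kappa,0)^{\mathsf T}$, so
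\[
(Q^m)_{11}+(Q^m)_{12}=\kappa\int\frac{y^m}{1-y}\,\mu(dy)=1-\e'-\kappa\bar\xi_3<1-\e'.
\]
Thus $Q$ is admissible for $(\lambda,K',\e',m)$, and the upper bound is proved. The bound on $\mu P^t$ follows because $\mu P^t$ has density $P^t(d\mu/d\pi)$.

\emph{Step 4: optimality.} For $0<s<\lambda$ and small $\eta>0$, consider the chain on $\{0,1\}$ with $P(0,1)=\eta$ and $P(1,1)=s$. Take $C=\{0\}$, $V(0)=1$, $V(1)=(1-s)/(\lambda-s)$ and $\nu=P^m(0,\cdot)$. This chain has the given data, and its second eigenvalue is $s-\eta$. This settles the case $\rho_2=\lambda$.

That case includes $\e=1$. Indeed, if $\kappa<1$ in an admissible matrix, then either $Q_{11}>0$ or $p,s>0$, so the first row of $Q^m$ is nonzero. Hence $\e=1$ forces $\kappa=1$ and $p=0$.

Now suppose $\rho_2>\lambda$, so that $\e<1$, and let $Q$ attain the maximum. If $p=0$, then $\rho_2=1-\kappa$ and $\rho_2^m\le1-\e$. The two-state chain $P(x,\cdot)=\rho_2\delta_x+(1-\rho_2)\pi$, with $\pi$ uniform, $C=\X$ and $V=1$, attains $\rho_2$.

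If $p>0$, then $0<s<\lambda$. Multiply the first row of $Q$ by a number slightly below $1$. This preserves admissibility and makes the third inequality strict. Then decrease $p$ slightly, with $\kappa,s$ fixed, so that $\det Q>0$. Both eigenvalues of $Q$ now lie in $(0,1)$, and the larger is as close to $\rho_2$ as we like. In the associated chain on $\{0,1,2\}$, set $P(0,1)=\eta$ and $P(0,0)=1-\eta$. The result is an irreducible birth and death chain, so it is reversible. As $\eta\downarrow0$, its eigenvalues tend to $1$ and those of $Q$. For small $\eta$ it therefore has nonnegative eigenvalues, and it has the given data with the choices \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formulas}]
For $\e=1$ we have just seen that $\rho_2=\lambda$, and all the assertions follow. Let $\e<1$. Note that $\E[z^{-\sgeo}]=z(1-s_0)/(z-s_0)$.

Let $Q$ be admissible with spectral radius $\beta>\lambda$. We claim that
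\begin{equation}\label{eq:geo}
\beta^{m-1}\le\frac{(1-\e)(1-s_0)}{\beta-s_0},
\end{equation}
which implies $\beta\le R(\sgeo)$. If $p=0$, then $\beta^m\le1-\e$ and \eqref{eq:geo} follows. So assume $p>0$, and hence $0<s<\lambda$. Let $(r_1,r_2)$ be the first row of $Q^m$. Both rows of $Q$ have second entry at most $s$ times the row sum, so $r_2\le s(r_1+r_2)$. For $z>s$, define
\[
n(z)=\frac1z\Big(r_1+r_2\frac{1-s}{z-s}\Big)=\frac{r_1+r_2-r_2/s}{z}+\frac{r_2(1-s)/s}{z-s}.
\]
Both numerators on the right are nonnegative. So $1/n$ is concave, being a harmonic sum of positive affine functions.

Since $(1,(1-s)/(\beta-s))^{\mathsf T}$ is an eigenvector of $Q$, we have $n(\beta)=\beta^{m-1}$. Admissibility gives $n(1)\le1-\e$. Applying the bound $P^mV(1)\le B$ from \eqref{eq:facts} to the absorbing chain with \eqref{eq:three} gives $\lambda n(\lambda)\le B-\e=(1-\e)J$. Therefore
\[
\frac1{n(z)}\ge\frac{z-s_0}{(1-\e)(1-s_0)}
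\]
at $z=\lambda$ and at $z=1$. By concavity it holds at $z=\beta$, which is \eqref{eq:geo}.

If $m=1$, then $(\kappa,p,s)=(\e,(1-\e)s_0,s_0)$ gives an admissible matrix of rank one with trace $1-\e(1-s_0)$. Thus $\rho_2=\max\{\lambda,1-\e(1-s_0)\}=R(\sgeo)$, and substituting for $s_0$ gives \eqref{eq:m1}.

For general $m$, the rate $\rho_2$ is nondecreasing in $K$. Since $s_0<\lambda$, \eqref{eq:geo} shows that it is at most the root of \eqref{eq:Kfree}. Conversely, fix $s<\lambda$ and let $z\in(s,1)$ solve $z^{m-1}(z-s)=(1-\e)(1-s)$. Put $1-\kappa=(z-s)/(1-s)$ and $p=(1-\kappa)s$. Then $Q$ has rank one and trace $z$, and the first row of $Q^m$ sums to $(1-\kappa)z^{m-1}=1-\e$. So $Q$ is admissible for large $K$. Now let $s\uparrow\lambda$.

Finally, if $1-\gamma$ is the root of \eqref{eq:Kfree}, then
\[
1-\e=(1-\gamma)^{m-1}\Big(1-\frac\gamma{1-\lambda}\Big)\ge1-\gamma\Big(m+\frac\lambda{1-\lambda}\Big).
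\]
This gives \eqref{eq:headline}.
\end{proof}

\section{Tail bound}\label{sec:tail}

The improvement from $\rB$ to $\rho_1$ comes from the fact that hitting times are integers.

\begin{lemma}\label{lem:integer}
Let $\e<1$ and $z\in[\lambda,1]$. If $\sigma\ge0$ is integer-valued and $\E[\lambda^{-\sigma}]\le J$, then
\[
\E[z^{-\sigma}]\le\E[z^{-\sint}]\le z^{-\scon}.
\]
For $\lambda<z<1$, the first inequality is strict when $\sigma=\sgeo$, and the second is strict unless $\scon$ is an integer.
\end{lemma}

\begin{proof}
Let $\varphi$ be the piecewise linear function on $[1,\infty)$ that agrees with $v^{\log z/\log\lambda}$ at the points $v=\lambda^{-n}$, $n\ge0$. It is concave and nondecreasing, so
\[
\E[z^{-\sigma}]=\E[\varphi(\lambda^{-\sigma})]\le\varphi(J)=\E[z^{-\sint}].
\]
For $\lambda<z<1$, the function $\varphi$ is not affine, and Jensen's inequality is strict for $\sgeo$, which takes every value $n\ge0$. The remaining assertions compare a concave power with its chord.
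\end{proof}

Lemma \ref{lem:integer} and Theorem \ref{thm:formulas} imply \eqref{eq:order} and the statement following it.

We use the strong random time $T$ of \cite[Algorithm 1.6]{J19}. For $x\in C$, write $P^m(x,\cdot)=\e\nu+(1-\e)\mubar_x$. On reaching a point $x\in C$, the chain tosses a coin with heads probability $\e$. Its position $m$ steps later is drawn from $\nu$ on heads and from $\mubar_x$ on tails. No coin is tossed during these $m$ steps, and $T$ is $m$ plus the time of the first head. By \cite[Theorem 1.7]{J19}, $T$ is almost surely finite under every initial law. By \eqref{eq:facts}, $\nu(V)<\infty$, and $\mubar_x(V)\le J$ when $\e<1$.

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Start the chain from a law $\mu$ with $\mu(V)<\infty$. Let $Z_i=\rho_1^{-N_i}$ if the first $i-1$ tosses are tails and the $i$th toss occurs at time $N_i$. Let $Z_i=0$ otherwise. By \eqref{eq:facts} and Jensen's inequality, $\E_\mu[Z_1]\le\mu(V)^r$.

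If $\e=1$, then $Z_i=0$ for $i\ge2$. If $\e<1$, condition on everything that precedes the $i$th toss. By \eqref{eq:facts} and Lemma \ref{lem:integer}, the conditional mean of $Z_{i+1}$ is at most $cZ_i$, where
\[
c=(1-\e)\rho_1^{-m}\E[\rho_1^{-\sint}]\le1.
\]
Set $c=0$ when $\e=1$. In both cases $(Z_i)$ is a nonnegative supermartingale. On $\{T>t\}$, some $Z_i$ is at least $\rho_1^{-(t+1-m)}$. The maximal inequality gives
\[
\Prob_\mu(T>t)\le\mu(V)^r\rho_1^{\,t+1-m}.
\]
So Theorem \ref{thm:TV-strong} applies with $\rho=\rho_1$ and $A=V(x)^r\rho_1^{1-m}$. Together with Theorem \ref{thm:main} and \eqref{eq:order}, it gives the first two values of $F$.

In the last two cases, $\rho_1=\lambda$ and $c<1$, with $c=(B-\e)\lambda^{-m}$ if $\e<1$. Hence
\[
\E_x[\lambda^{-T}]\le\lambda^{-m}\sum_i\E_x[Z_i]\le\frac{\lambda^{-m}V(x)}{1-c}.
\]
By \eqref{eq:strong-b}, $\|\nu P^n-\pi\|_\TV\le F_0\lambda^n$. Conditioning on $T$, and using $1\le\lambda^{t-T}$ on $\{T>t\}$, we obtain $\|P^t(x,\cdot)-\pi\|_\TV\le F_0\lambda^t\E_x[\lambda^{-T}]$. This gives the other two values of $F$.

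It remains to prove optimality. If $\rho_1=\lambda$, use the first two-state chain from Step 4 of the proof of Theorem \ref{thm:main}. Suppose $\rho_1>\lambda$, and consider the following chain on $\{0,1,\dots,m+\lfloor\scon\rfloor+1\}$. State $0$ is absorbing, and each state $i\ge2$ moves to $i-1$. State $1$ moves to $0$ with probability $\e$, and otherwise to $m+\sigma$, where $\sigma$ is a fresh copy of $\sint$.

This chain is reversible with nonnegative eigenvalues with respect to $\pi=\delta_0$. Take $C=\{0,1\}$, $\nu=\delta_0$, $V(0)=1$, and $V(i)=\lambda^{1-i}$ for $i\ge1$. The minorization holds, $PV=\lambda V$ off $C$, and $P^mV(1)=\e+(1-\e)J=B$. Recall that $B=K$ when $m=1$. The numbers $y_t=\|P^t(1,\cdot)-\pi\|_\TV=\Prob_1(X_t\ne0)$ are positive and satisfy
\[
y_t=(1-\e)\E[y_{t-m-\sint}]\qquad\text{for }t>m+\lfloor\scon\rfloor.
\]
The sequence $\rho_1^t$ satisfies the same recursion. By induction, $y_t\ge c'\rho_1^t$ for some $c'>0$.
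\end{proof}

\section{Negative eigenvalues}\label{sec:negative}

Here $m=1$ and $\e<1$, and $P$ is only assumed reversible. We keep the notation $D,\U,\mubar_x$. Let $\tau^+=\min\{t\ge1:X_t\in C\}$. For a positive sequence $w(n)=O(\lambda^{-n})$, define a kernel on $C$ by
\[
N_w(x,S)=\E_x[w(\tau^+-1),\,X_{\tau^+}\in S].
\]
It has bounded total mass by \eqref{eq:facts}. Reversing paths shows that it is symmetric with respect to $\pi$. So it is a bounded self-adjoint operator on $L^2(C,\pi)$.

\begin{lemma}\label{lem:N}
Let $c_w=(1-\e)\sup_{x\in C}\E_{\mubar_x}[w(\tau_C)]$. Then $\langle u,N_wu\rangle\le c_w\|u\|^2$ for all $u\in\U$.
\end{lemma}

\begin{proof}
By the minorization, $N_w(x,\cdot)$ is the sum of a measure independent of $x$ and a measure of mass at most $c_w$. Add a nonnegative multiple of $\delta_x$ to make the latter mass exactly $c_w$. The new kernel $N'$ is symmetric and has constant total mass, so it preserves $\U$. It satisfies $\osc(N'u)\le c_w\osc u$, with oscillations taken over $C$. By $(*)$, $\langle u,N_wu\rangle\le\langle u,N'u\rangle\le c_w\|u\|^2$.
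\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Fix $z\in(R(\sigma_+),1)$, so that $(1-\e)\E[z^{-\sigma_+}]\le z$. We show that $\beta(P)\le z$.

Let $P_D=\1_DP\1_D$. Lemma \ref{lem:drift} and the inequality $|\langle e,Pe\rangle|\le\langle|e|,P|e|\rangle$ give $\|P_D\|\le\lambda$. Given $f\in\HH$, write $g=f-\pi(f\mid C)=u+e$, where $u\in\U$ and $e$ vanishes on $C$. Let $\psi$ be the spectral measure of $\1_DPu$ for $P_D$. Maximizing over $e$, we find
\begin{equation}\label{eq:schur}
\langle f,(P-z)f\rangle\le\langle g,(P-z)g\rangle\le\langle u,Pu\rangle+\int\frac{\psi(dy)}{z-y}-z\|u\|^2.
\end{equation}
Decomposing according to $\tau^+$ shows that, for $\zeta>\lambda$ and $w(n)=\zeta^{-n}$,
\begin{equation}\label{eq:Nw}
\langle u,N_wu\rangle=\langle u,Pu\rangle+\int\frac{\psi(dy)}{\zeta-y}.
\end{equation}
This extends to $\zeta=\lambda$, by dominated convergence on the left and monotone convergence on the right. In particular $\psi(\{\lambda\})=0$.

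If $J<1/\lambda$, take $w(n)=z^{-n}$. Lemma \ref{lem:integer} gives $c_w\le z$. By Lemma \ref{lem:N}, the right side of \eqref{eq:schur} is nonpositive.

If $J\ge1/\lambda$, then $\E[\zeta^{-\sigma_+}]=(1-s)/(\zeta-s)$, where $s\in[0,\lambda)$ solves $(1-s)/(\lambda-s)=J$. Write $z=\theta+(1-\theta)\lambda$ and put
\[
a_1=\theta\frac{(1-s)^2}{(z-s)^2},\qquad a_2=(1-\theta)\frac{(\lambda-s)^2}{(z-s)^2}.
\]
The function $(v_1,v_2)\mapsto v_1^2/v_2$ is convex on $v_2>0$. Therefore
\[
a_1+a_2\ge1,\qquad\frac1{z-y}\le\frac{a_1}{1-y}+\frac{a_2}{\lambda-y}\quad\text{for }y<\lambda.
\]
Take $w(0)=1$ and $w(n)=a_1+a_2\lambda^{-n}$ for $n\ge1$. By \eqref{eq:Nw} with $\zeta=1$ and $\zeta=\lambda$,
\[
\langle u,N_wu\rangle=\langle u,Pu\rangle+\int\Big(\frac{a_1}{1-y}+\frac{a_2}{\lambda-y}\Big)\psi(dy).
\]
So the right side of \eqref{eq:schur} is at most $(c_w-z)\|u\|^2$. Since $w(n)\le a_1+a_2\lambda^{-n}$ for all $n\ge0$,
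\[
c_w\le(1-\e)(a_1+a_2J)=(1-\e)\frac{1-s}{z-s}\le z.
\]
In both cases $\beta(P)\le z$, as desired.

For optimality when $R(\sigma_+)=\lambda$, use the first two-state chain from Step 4 of the proof of Theorem \ref{thm:main}. Otherwise use the three-state chain with \eqref{eq:three}, $\kappa=\e$ and $P(0,1)=\eta\downarrow0$. If $J\ge1/\lambda$, take $p=1-\e$ and $s$ as above. If $J<1/\lambda$, take $s=0$ and $p=(1-\e)\Prob(\sint=1)$. In each case $PV(1)=K$, and the larger eigenvalue of $Q$ solves $z=(1-\e)\E[z^{-\sigma_+}]$.

Finally, $\E[z^{-\sigma_+}]\le(1-\lambda)/(z-\lambda)$ for $\lambda<z\le1$. For $z=1-\e(1-\lambda)/(2-\lambda)$ we have $z(z-\lambda)\ge(1-\e)(1-\lambda)$, so $R(\sigma_+)\le z$.
\end{proof}

\section{Example: Nuclear pump Gibbs sampler}\label{sec:example}

We apply our bounds to the chain $(S_t)$ of \cite[Section 5]{J19}, which comes from a Gibbs sampler of Gelfand and Smith \cite{GS90}. From $S_t=x$, the chain draws a Gamma variable with shape $18.03$ and rate $1+x$. It then draws $S_{t+1}$ from a law that depends only on that variable. It is reversible with nonnegative eigenvalues. We take as given the numerically computed data of \cite[Lemma 5.1]{J19}:
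\[
V(x)=1+(x-6.5)^2,\quad C=[4.74,8.50],\quad(\lambda,K,\e,m)=(0.61,\,3.05,\,0.287,\,1).
\]
These give $\rB\approx0.9135$, $0.9126<\rho_1<0.9127$ and $\rho_2<0.8672$.

Let $t_*$ be the least $t$ with $\|P^t(6.5,\cdot)-\pi\|_\TV\le0.01$. Theorem \ref{thm:pointwise} holds with $F<3.32$, so $t_*\le64$.

To use the faster rate $\rho_2$, we bound the $L^2$ distance after one step. Nonnegativity of the eigenvalues and Lemma \ref{lem:drift} give $\pi(D)^2\le\langle\1_D,P\1_D\rangle\le\lambda\pi(D)$, so $\pi(C)\ge0.39$. Let $g_b$ be the Gamma density with shape $18.03$ and rate $b$. In stationarity, the Gamma variable has density at least $\int_Cg_{1+x}\,\pi(dx)$. Applying a Markov kernel cannot increase the $\chi^2$ divergence, and $\int g_{7.5}^2/g$ is convex in $g$. Hence
\[
1+\|P(6.5,\cdot)-\pi\|^2_{L^2(\pi)}\le\frac1{0.39}\max_{5.74\le b\le9.5}\int\frac{g_{7.5}^2}{g_b}=\frac1{0.39}\Big(\frac{7.5^2}{9.5\cdot5.5}\Big)^{18.03}<9.72.
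\]
Theorem \ref{thm:main} now gives $\|P^t(6.5,\cdot)-\pi\|_\TV\le1.48\,(0.8672)^{t-1}$ for $t\ge1$, so $t_*\le37$. Table \ref{table:bounds} compares these bounds with the earlier ones, as reported in \cite{J19}.

\begin{table}[h]
\centering
\begin{tabular}{|l|r|}
\hline
Method & Bound on $t_*$\\
\hline
\cite[Theorem 11]{R95} & 192\\
\cite[Theorem 1.8]{J19} & 83\\
Theorem \ref{thm:pointwise} & 64\\
Theorem \ref{thm:main} with the one-step estimate & 37\\
\hline
\end{tabular}
\vspace{4pt}
\caption{Bounds for the nuclear pump chain started at $6.5$.}
\label{table:bounds}
\end{table}

\end{document}
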